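\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\iA}{\mathcal{A}}
\newcommand{\iD}{\mathcal{D}}
\newcommand{\iF}{\mathcal{F}}
\newcommand{\iI}{\mathcal{I}}
\newcommand{\iK}{\mathcal{K}}
\newcommand{\iM}{\mathcal{M}}
\newcommand{\iN}{\mathcal{N}}
\newcommand{\iV}{\mathcal{V}}
\newcommand{\BI}{\mathcal{B}_{\mathcal{I}}}
\DeclareMathOperator{\solc}{sc}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cof}{cof}

\title{A short proof of the estimates for the solvability cardinals of
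Lebesgue and Baire measurable functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\iF$ be a class of real functions. Its \emph{solvability cardinal}
$\solc(\iF)$ is the least $\kappa$ for which the solvability in $\iF$ of a
system of difference equations can be tested on the subsystems having fewer
than $\kappa$ members. Let $\iI$ be the ideal of null sets or that of meager
sets, and let $\BI$ be the corresponding class of measurable functions.
Elekes and Laczkovich proved that
$[\cf(\non(\iI))]^+\le\solc(\BI)\le[\cof(\iI)]^+$.

We give simpler proofs of both estimates. For the upper one we solve a single
subsystem and then correct the solution on a set belonging to $\iI$. This works
for arbitrary linear equations in the values of the unknown function. For the
lower one we need only a chain of subgroups and the zero-one law. We also
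shorten the proof that $\solc(\iF)=\omega_1$ for the trigonometric
polynomials, the continuous functions and related classes.
\end{abstract}

\section{Preliminaries}

In his work on operators commuting with translations, Laczkovich showed that an
unsolvable system of difference equations always contains an unsolvable finite
subsystem \cite[Thm.~2.2]{La}. For measurable solutions this fails, and Elekes
and Laczkovich \cite{EL} proved that countable subsystems are not enough
either, which settled Problem~3 of \cite{La}. They introduced a cardinal that
records how large the subsystems have to be, and computed or estimated it for
many function classes. The Baire classes were studied further by Elekes, Kiss
and Vidny\'anszky \cite{EKV}.

Our purpose is to simplify the proof of the theorem of \cite{EL} on measurable
functions, stated below as Theorem~\ref{t:main}.

\begin{notation}
Throughout, $\iI$ is either the ideal $\iN$ of Lebesgue null subsets of $\RR$
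or the ideal $\iM$ of meager ones. Accordingly, $\BI$ is the class of Lebesgue
measurable functions $\RR\to\RR$ or that of functions with the Baire property,
and ``$\iI$-a.e.'' means outside a member of $\iI$. We write $\non(\iI)$ for
the least size of a set of reals not in $\iI$, and $\add(\iI)$ for the least
size of a subfamily of $\iI$ whose union is not in $\iI$. A family
$\iA\subset\iI$ is \emph{cofinal} if every member of $\iI$ lies in a member of
$\iA$; the least size of such a family is $\cof(\iI)$. These three cardinals
are uncountable.
\end{notation}

\begin{definition}
Put $(T_bf)(x)=f(x+b)$ and $\Delta_b=T_b-T_0$. For $H\subset\RR$ let $\iD_H$ be
the real linear span of $\{T_b:b\in H\}$. The members of $\iD=\iD_\RR$ are the
\emph{difference operators}. A \emph{system of difference equations} is a set
$S$ of pairs $(D,g)\in\iD\times\RR^\RR$, and $f$ \emph{solves} $S$ if $Df=g$
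holds everywhere for each of these pairs.
\end{definition}

\begin{definition}[\cite{EL}]
For $\iF\subset\RR^\RR$, let $\solc(\iF)$ be the least cardinal $\kappa$ such
that every system without a solution in $\iF$ has a subsystem of size less than
$\kappa$ without a solution in $\iF$.
\end{definition}

\begin{theorem}[{\cite[Thms.~8.6 and 8.7]{EL}}]\label{t:main}
\[
\omega_2\le[\add(\iI)]^+\le[\cf(\non(\iI))]^+\le\solc(\BI)\le[\cof(\iI)]^+ .
\]
\end{theorem}

Besides the Baire category theorem, the proof uses two textbook facts; for the
first see \cite[Ch.~8]{Ox}.

\begin{fact}[Lusin's theorem and its category analogue]\label{f:lusin}
If $f$ is Lebesgue measurable and $\varepsilon>0$, then $f|_F$ is continuous
for some compact $F\subset[0,1]$ of measure greater than $1-\varepsilon$. If
$f$ has the Baire property, then $f|_F$ is continuous for some comeager
$F\subset\RR$.
\end{fact}

\begin{fact}[Zero-one law]\label{f:01}
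If $f\in\BI$ is periodic mod every rational, then $f$ is constant $\iI$-a.e.
In particular, if $F$ has positive measure, then $\RR\setminus(F+\QQ)$ is null.
\end{fact}

In \cite{EL} the upper estimate is reached in several stages. One finds an
almost everywhere solution (Thm.~5.1) and subtracts it, characterizes the
systems having a solution that vanishes on a given set (Thm.~8.4), replaces
measurable solutions by solutions vanishing almost everywhere (Thm.~8.5, by
approximate continuity in the case of measure), and ends with a covering
argument. The lower estimate depends on Thm.~8.5 as well, hence on Thm.~8.4.

We keep two ideas of that proof: extending a linear functional, and choosing a
countable dense set of equations. The change is that the dense sets are chosen
among the \emph{numerical} consequences $\sum a_if(b_i)=c$ of the system, with
the right hand side $c$ as one of the coordinates. Such equations pass to the
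limit by ordinary continuity, on sets supplied by Lemma~\ref{l:K}. As a result,
almost everywhere solutions, convergence in measure, approximate continuity
and the reduction to vanishing right hand sides all drop out of the proof.

Section~\ref{s:arb} contains the linear algebra, and Theorem~\ref{t:main} is
proved in Section~\ref{s:meas}. Section~\ref{s:sub}, which is independent of
these, treats the classes shown in \cite{EL} to have solvability cardinal
$\omega_1$ by measure and category methods. No result of \cite{EL} or
\cite{La} is assumed anywhere.

\section{Arbitrary functions}\label{s:arb}

\begin{definition}
A \emph{numerical equation} is a pair $(D,c)\in\iD\times\RR$. A function $f$
\emph{satisfies} it if $(Df)(0)=c$. For $D=\sum a_iT_{b_i}$ this means that
$\sum a_if(b_i)=c$.
\end{definition}

The following lemma is standard linear algebra. Versions of its proof occur in
\cite[Thm.~2.2]{La}, \cite[Thm.~8.4]{EL} and \cite[Prop.~6.1]{KL}.

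\begin{lemma}\label{l:ext}
Let $E$ be a linear subspace of $\iD\times\RR$ and let $H\subset\RR$. If $f$
satisfies every $(D,c)\in E$ with $D\in\iD_H$, then there is a function $f^*$
that agrees with $f$ on $H$ and satisfies every member of $E$.
\end{lemma}

\begin{proof}
Consider the linear space
\[
W=\bigl\{\bigl(D+D',\,c+(D'f)(0)\bigr):(D,c)\in E,\ D'\in\iD_H\bigr\}.
\]
If $D+D'=0$ here, then $D\in\iD_H$, so $c+(D'f)(0)=(Df)(0)+(D'f)(0)=0$. Thus
$W$ is the graph of a linear functional on a subspace of $\iD$. Extend it to a
linear $L:\iD\to\RR$ and put $f^*(x)=L(T_x)$. By linearity $(Df^*)(0)=L(D)$ for
all $D\in\iD$, so $f^*$ satisfies every member of $W$. These include the
members of $E$ and the pairs $(T_x,f(x))$ with $x\in H$.
\end{proof}

\section{Lebesgue and Baire measurable functions}\label{s:meas}

We first observe that $\cof(\iI)$ sets of continuity serve all measurable
functions. For $\iN$ this is a form of the theorem of Cicho\'n, Kamburelis and
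Pawlikowski \cite{CKP} that the measure algebra has a dense subset of size
$\cof(\iN)$. We include a proof, without claiming it as new.

\begin{lemma}\label{l:K}
There is a family $\iK$ of at most $\cof(\iI)$ subsets of $\RR$ such that, for
every $f\in\BI$, the sets $K\in\iK$ with $f|_K$ continuous cover $\iI$-almost
all of $\RR$.
\end{lemma}

\begin{proof}
Let $\iA\subset\iI$ be cofinal and of size $\cof(\iI)$. If $\iI=\iM$, take
$\iK=\{\RR\setminus A:A\in\iA\}$ and apply Fact~\ref{f:lusin}.

Let $\iI=\iN$. For $A\in\iA$ take a compact set of positive measure disjoint
from $A$, and remove the rational open intervals that meet it in a null set.
We get a nonempty compact $C_A\subset\RR\setminus A$ whose nonempty relatively
open subsets have positive measure. Let $\iK$ consist of the sets
$(C_A\cap J)+r$, where $A\in\iA$, $J$ is a rational open interval and
$r\in\QQ$.

Given $f$, apply Lusin's theorem to the functions $T_qf$ $(q\in\QQ)$, with
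errors whose sum is less than $1$, and intersect the resulting sets. This gives
a compact $F$ of positive measure such that $f|_{F+q}$ is continuous for all
$q\in\QQ$. The complement of $F+\QQ$ is null, so $C_A\subset F+\QQ$ for some
$A\in\iA$. By the Baire category theorem some nonempty set $P=C_A\cap J$ lies
in a single $F+q$. Then $f$ has a continuous restriction to each $P+r\in\iK$
$(r\in\QQ)$, and these sets cover almost all of $\RR$ by Fact~\ref{f:01}.
\end{proof}

\begin{theorem}\label{t:upper}
$\solc(\BI)\le[\cof(\iI)]^+$.
\end{theorem}

\begin{proof}
Suppose that all subsystems of $S$ of size at most $\cof(\iI)$ are solvable in
$\BI$. Let $E$ be the linear span of the numerical equations
\[
(T_xD,\,g(x))\qquad((D,g)\in S,\ x\in\RR).
\]
A function solves $S$ exactly when it satisfies all members of $E$, and each
member of $E$ is a consequence of finitely many equations of $S$.

Take $\iK$ from Lemma~\ref{l:K}. For every $n\ge1$ and $K_1,\dots,K_n\in\iK$
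choose a countable dense subset of
\[
X(K_1,\dots,K_n)=\Bigl\{(a,b,c)\in\RR^n\times\prod_{i=1}^nK_i\times\RR:
\Bigl(\sum_{i=1}^na_iT_{b_i},\,c\Bigr)\in E\Bigr\}\subset\RR^{2n+1}.
\]
At most $\cof(\iI)$ points are chosen altogether. The corresponding numerical
equations therefore follow from a subsystem of $S$ of size at most
$\cof(\iI)$, and so some $f\in\BI$ satisfies all of them. Let $H$ be the union
of those $K\in\iK$ for which $f|_K$ is continuous. Then
$\RR\setminus H\in\iI$.

We check that $f$ satisfies every member of $E$ whose operator is in $\iD_H$.
Such a member is represented by a point of some $X(K_1,\dots,K_n)$ with every
$f|_{K_i}$ continuous. (Coefficients may vanish, so the zero operator is
included.) On this set the function
\[
(a,b,c)\mapsto\sum_{i=1}^na_if(b_i)-c
\]
is continuous and is zero on a dense subset. Hence it is zero at the given
point.

Now Lemma~\ref{l:ext} provides a solution $f^*$ of $S$ that agrees with $f$ on
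$H$. Since $f^*=f$ $\iI$-a.e., we have $f^*\in\BI$.
\end{proof}

\begin{remark}
The proof never uses the translation invariance of $E$. It applies unchanged to
systems of functional equations $\sum_{i=1}^na_i(x)f(b_i(x))=g(x)$, where
$a_i$, $b_i$ and $g$ are completely arbitrary real functions.
\end{remark}

For the lower estimate we use, as \cite{EL} does, the differences of a function
that is almost invariant under a group of translations. This device goes back
to Sierpi\'nski; see \cite{La2}. If the function is chosen to have small level
sets on the group, then the zero-one law alone rules out measurable solutions.

\begin{theorem}\label{t:lower}
$\solc(\BI)\ge[\cf(\non(\iI))]^+\ge[\add(\iI)]^+\ge\omega_2$.
\end{theorem}

\begin{proof}
Let $\nu=\non(\iI)$, and list a set not in $\iI$ without repetitions as
$\{x_\alpha:\alpha<\nu\}$. Let $G_\alpha$ be the additive group generated by
$\QQ\cup\{x_\beta:\beta\le\alpha\}$. Then $|G_\alpha|<\nu$, so
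$G_\alpha\in\iI$, whereas the group $G=\bigcup_{\alpha<\nu}G_\alpha$ is not in
$\iI$. In particular, $\cf(\nu)\ge\add(\iI)\ge\omega_1$.

For $x\in G$ let $h(x)=x_\alpha$, where $\alpha$ is the first index with
$x\in G_\alpha$, and let $h=0$ outside $G$. Consider the system
\[
\Delta_bf=\Delta_bh\qquad(b\in G).
\]
Let $h_\alpha$ equal $h$ on $G_\alpha$ and $0$ elsewhere. It vanishes
$\iI$-a.e., so $h_\alpha\in\BI$. If $b\in G_\alpha$, then
$\Delta_bh_\alpha=\Delta_bh$. Indeed, this is clear on $G_\alpha$, and for
$x\notin G_\alpha$ the points $x$ and $x+b$ belong to the same groups
$G_\beta$, so both sides vanish at $x$. As fewer than $\cf(\nu)$ elements of
$G$ always lie in one $G_\alpha$, every subsystem of size less than $\cf(\nu)$
is solved by some $h_\alpha$.

Suppose that $f\in\BI$ solves the whole system. Since $\QQ\subset G_0$, the
function $f-h_0$ is periodic mod every rational. By Fact~\ref{f:01}, $f$ is
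then constant outside some $A\in\iI$. Also, $f-h$ is constant on $G$, so $h$ is
constant on $G\setminus A$. By the definition of $h$, the set $G\setminus A$
lies in a single $G_\alpha$. This gives $G\in\iI$, a contradiction. Therefore
$\solc(\BI)>\cf(\nu)$.
\end{proof}

Theorems~\ref{t:upper} and~\ref{t:lower} together prove Theorem~\ref{t:main}.
The same example also yields the consistent value for Borel functions, which
\cite{EL} obtains by a separate construction.

\begin{corollary}[{\cite[Cors.~6.3 and 8.8]{EL}}]
Under the Continuum Hypothesis the classes of Borel, Lebesgue measurable and
Baire measurable functions all have solvability cardinal $\omega_2$.
\end{corollary}

\begin{proof}
Now $\cof(\iI)=\omega_1$, so only the Borel case needs an argument. The groups
$G_\alpha$ above are countable, so the functions $h_\alpha$ are Borel, and the
lower bound follows. For the upper bound, note that if any two equations of a
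system have a common solution, then no operator occurs in it twice, so it has
at most $|\iD|=\omega_1$ members.
\end{proof}

\section{Subclasses of the measurable functions}\label{s:sub}

In this section only, we need one more classical fact. For $\iN$ it comes from
the continuity of translation in measure on bounded intervals, and for $\iM$
from Fact~\ref{f:lusin}.

\begin{fact}\label{f:transl}
If $u\in\BI$ and $t_k\to t$, then $T_{t_k}u\to T_tu$ $\iI$-a.e.\ along a
subsequence.
\end{fact}

The next theorem covers, among others, the trigonometric polynomials and the
continuous, Lipschitz, $C^n$, $C^\infty$ and analytic functions (take
$\iV=C(\RR)$). Our proof of its upper bound is just the argument of \cite{EL}
in condensed form. The lower bound uses the lacunary cosine sums of
\cite[Thm.~4.4]{La} and \cite[Thm.~5.3]{EL}. Here the simplification is that
one explicit inequality replaces the two inductive choices of coefficients made
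in \cite{EL} for measure and for category.

\begin{theorem}[{\cite[Cor.~5.4]{EL}}]
Let $\iV\subset\BI$ be a translation invariant linear space in which only the
zero function vanishes $\iI$-a.e. If $\iF\subset\iV$ contains the trigonometric
polynomials, then $\solc(\iF)=\omega_1$.
\end{theorem}

\begin{proof}
Suppose that all countable subsystems of $S$ are solvable in $\iF$. For each
$n$ choose a countable dense set among those $(a,b)\in\RR^{2n}$ for which
$\sum a_iT_{b_i}$ is the operator of an equation of $S$. Taking one such
equation for each chosen point, we get a countable $S'\subset S$. Let $f\in\iF$
solve $S'$. Given $(D,g)\in S$, let $f'\in\iF$ solve $S'\cup\{(D,g)\}$, and put
$u=f-f'$. Then $u$ is annihilated by a sequence of operators whose coefficients
and shifts converge to those of $D$. Applying Fact~\ref{f:transl} to each term
in turn gives $Du=0$ $\iI$-a.e. As $Du\in\iV$, we get $Du=0$, that is, $Df=g$.
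Hence $\solc(\iF)\le\omega_1$.

For the other inequality put
\[
p_n(x)=\sum_{j=1}^n4^j\cos(2^j\pi x),\qquad g_n=\Delta_{2^{-n}}p_n,
\]
and consider the system $\Delta_{2^{-n}}f=g_n$ $(n\ge1)$. The terms with $j>n$
are periodic mod $2^{-n}$, so $p_m$ solves the first $m$ equations. Translation
by $2^{-n}$ changes the sign of the term with $j=n$, and therefore
\[
|g_n(x)|\ge2\cdot4^n|\cos(2^n\pi x)|-2\sum_{j=1}^{n-1}4^j
\ge4^n\Bigl(2|\cos(2^n\pi x)|-\frac23\Bigr).
\]
Since $\cos2t=2\cos^2t-1$, one of $|\cos t|$ and $|\cos2t|$ is always at least
$1/2$. Thus
\[
|g_n(x)|+|g_{n+1}(x)|\ge1\qquad(x\in\RR,\ n\ge1).
\]
If the system had a solution in $\BI$, then two applications of
Fact~\ref{f:transl} would make the left hand side tend to $0$ $\iI$-a.e.\ along
a subsequence. So there is no such solution, and $\solc(\iF)>\omega$.
\end{proof}

\end{document}
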